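# The lower central series of a free associative algebra, and free special Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit membership criterion for the ideal generated by all commutators of length $n$ in a free associative algebra. In characteristic zero we compute the Hilbert series of all universal Lie nilpotent algebras and of all Feigin–Shoikhet quotients $L_n/L_{n+1}$, in every rank. The same method gives the Hilbert series of the free special Jordan algebra of every rank. Over $\mathbb Z$, the universal ring with the identity $[x_1,\dots,x_n]=0$ has no $p$-torsion for $p\ge\max(5,n/2)$.

## 1. Introduction

Let $A=T(V)$ be the free unital associative algebra of rank $r=\dim V$ over a field $\Bbbk$. Put
$$L_1=A,\quad L_{n+1}=[L_n,A],\quad M_n=AL_n,\quad B_n=L_n/L_{n+1},\quad N_n=M_n/M_{n+1}.$$
The ideal $M_n$ is written $T^{(n)}$ in [DK], and $A/M_n$ is the universal Lie nilpotent algebra of class $n-1$. We write $\operatorname{ch}$ for the multigraded Hilbert series in $t_1,\dots,t_r$, that is, the $GL(V)$-character.

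### 1.1. Previous results

* In arbitrary rank, $A/M_n$ was known for $n\le5$. See [FS] for $n=3$, [Vo, EKM] for $n=4$, [P2] for $n=5$, and the account in [Hr]. Ranks $r\le3$ are treated in [P1].
* In arbitrary rank, $B_n$ was known for $n\le3$ [FS, AJ]. Further small cases of $B_n$ and $N_n$ were found by computer [AJ, Ke].
* For general $n$ there were finiteness theorems, degree bounds and codimension estimates [DE, AJ, BJ, Ke, Gr]. Computing the Hilbert series for all $n$ and $r$ is recorded as an open problem in [BEJKL]; see also [AE, §2].
* The ring $\mathbb Z\langle X\rangle/T^{(4)}$ has $3$-torsion [Kr], which was determined in [DK]. Krasilnikov predicted that no other prime occurs in the quotients $N_n$ over $\mathbb Z$ (see [CFZ]). Pchelintsev [P2] excluded $p$-torsion with $p\ge5$ in $\mathbb Z\langle X\rangle/T^{(5)}$.
* Let $J\subset A$ be the free special Jordan algebra, generated by $1$ and $V$ under $a\cdot b=\frac12(ab+ba)$. For $r\le3$ it consists of all elements fixed by reversal of words, and this fails for $r\ge4$ [Co]. A membership criterion using an operator on words was recently given in [MS], and low-degree data on free Jordan algebras are in [DH]. To my knowledge, no formula for the Hilbert series of $J$ was known for any $r\ge4$.

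### 1.2. New results

For a superspace $U$, let $\mathfrak L(U)=\bigoplus_i\mathfrak L_i(U)\subset T(U)$ be the free Lie superalgebra. The *commutator filtration* [Ka] is
$$F^mT(U)=\sum_{(i_1-1)+\dots+(i_l-1)\ge m}\mathfrak L_{i_1}(U)\cdots\mathfrak L_{i_l}(U).$$
Membership in $F^m$ can be read off in a Poincaré–Birkhoff–Witt basis.

Let $\mathcal A=T(V\oplus dV)$, where $dV$ is an odd copy of $V$. Define a linear map $\Phi_i:A\to\mathcal A$ on words as follows: replace exactly $2i$ letters $x$ by $dx$ in all possible ways, add the results, and multiply by $2^{-i}$. Put $\Phi=\sum_i\Phi_i$.

Let $p_l=\sum_it_i^l$, and let $\mu$ be the Möbius function. Define polynomials $\gamma_m$ in the $p_l$ by
$$\sum_{m\ge0}\gamma_mu^m=\exp\Big(\sum_{l\ge1}\sum_{i\ge2}\frac{u^{l(i-1)}}{li}\sum_{e\mid i}\mu(e)\,p_{le}^{\,i/e}\Big).$$
Then define $\chi_m$, $\eta_j^s$ and $\kappa_{k,m}$ by
$$\chi_m=\frac{\gamma_m}{\prod_i(1-t_i)},\qquad \sum_{s\in\mathbb Z}\eta_j^s\,z^{s+2j}=\prod_i\frac{1-zt_i}{1-t_i}\cdot\gamma_j\Big|_{p_l\mapsto(1-z^l)p_l+z^{-l}},\tag{1.1}$$
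$$\kappa_{k,m}=\chi_m-\sum_{0\le j<k}\eta_j^{2m-4j}.$$
Note that $\eta_j^s=0$ for $s>r$.

**Theorem A.** *Let $k=\lfloor(n-1)/2\rfloor$, and let $\Bbbk$ have characteristic $0$ or $p\ge\max(5,n/2)$. Then*
$$M_n=\{f\in F^{n-1}A:\ \Phi(f)\in F^k\mathcal A\},$$
$$\operatorname{ch}A/M_n=\sum_{m\le n-2}\chi_m+\sum_{j<k}\ \sum_{m\ge n-1}\eta_j^{2m-4j}.$$
*In particular, in characteristic $0$,*
$$\operatorname{ch}N_{2k+1}=\kappa_{k,2k},\qquad \operatorname{ch}N_{2k+2}=\kappa_{k,2k+1}+\sum_{i\ge2}\eta_k^{2i}.$$

**Theorem B.** *In characteristic $0$, $L_n=L_2\cap M_n$ for every odd $n\ge3$. For $n\ge2$ we have $\operatorname{ch}B_n=\sum_m(\lambda_{n,m}-\lambda_{n+1,m})$. Here $\lambda_{n,m}=0$ for $m<n-1$, and otherwise*
$$\begin{aligned}
\lambda_{2,m}&=1+(p_1-1)(\chi_0+\dots+\chi_{m-1}),\\
\lambda_{2k+3,m}&=\lambda_{2k+2,m}-\sum_{s\ge2m-4k}\eta_k^s&&(k\ge0),\\
\lambda_{2k+2,m}&=\lambda_{2k+1,m-1}+(p_1-1)\kappa_{k,m-1}&&(k\ge1).
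\end{aligned}$$

For fixed $n$ and $r$ the sum is finite, since $\lambda_{n,m}=\lambda_{2,m}$ for large $m$.

**Theorem C.** *In characteristic $0$, an element $f\in A$ lies in $J$ if and only if it is fixed by reversal and $\Phi_i(f)\in F^i\mathcal A$ for all $i$. As $GL(V)$-modules, $J\cong N_1\oplus N_3\oplus N_5\oplus\cdots$, and*
$$\operatorname{ch}J=\frac12\Big(\frac1{1-p_1}+\frac{1+p_1}{1-p_2}\Big)-\sum_{j\ge0}\sum_{i\ge1}\eta_j^{4i}.$$

For example, the free special Jordan algebra on four generators has Hilbert series
$$\frac12\Big(\frac1{1-4t}+\frac{1+4t}{1-4t^2}\Big)-\frac{t^4}{(1-t)^4(1-t^2)^{10}}.$$

**Corollary D.**

1. *The ring $\mathbb Z\langle X\rangle/T^{(n)}$ has no $p$-torsion for $p\ge\max(5,n/2)$.*
2. *Let $n\ge3$, with $k$ and $\Bbbk$ as in Theorem A. For large $N$, the $N$-th codimension of the identity $[x_1,\dots,x_n]=0$ equals $2^Nq_1(N)+q_2(N)$ for polynomials $q_1,q_2$. It is asymptotic to $2^{N-k}N^{2k-2}/(k-1)!$.*

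The torsion at the remaining primes is not determined here.

The map $\Phi$ comes from the Fedosov product on noncommutative forms [CQ], whose commutative version was used in [FS]. It plays the role of the Grassmann tensor products used to detect nonzero elements in [AJ]. The main new ingredient is Theorem 3.1. Beyond textbook algebra, the proofs use only the following result.

**Theorem (Bapat–Jordan [BJ]; see also [AE, §3]).** *If $6$ is invertible and $i$ is odd, then*
$$[M_i,L_j]\subset L_{i+j},\qquad M_iM_j+M_jM_i\subset M_{i+j-1}.\tag{1.2}$$

## 2. Reduction to one proposition

Throughout, $\operatorname{char}\Bbbk\ne2,3$, and the sign rule applies to superspaces. By PBW, $\operatorname{gr}_FT(U)$ is the free Poisson superalgebra
$$\operatorname{Pois}(U)=S(\mathfrak L(U))=S(U)\otimes\Gamma(U),\qquad\Gamma(U)=S(\mathfrak L_{\ge2}(U)).$$
A subscript on these algebras denotes the number of brackets. Since $6$ is invertible, these functors have the form $\bigoplus_\nu\mathcal F(\nu)\otimes_{S_\nu}U^{\otimes\nu}$, where $\mathcal F(\nu)$ is the multilinear part.

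Put $P=\operatorname{Pois}(V)$, $\mathcal P=\operatorname{Pois}(V\oplus dV)$ and $O=P_0=S(V)$. Witt's formula gives $\operatorname{ch}\Gamma_m(V)=\gamma_m$ and $\operatorname{ch}P_m=\chi_m$.

### 2.1. Elements of $M_n$

Let $\mathfrak l_n\subset P_{n-1}$ be spanned by the left-normed brackets $\{f_1,\dots,f_n\}$ with $f_i\in O$. The images of $L_n$ and $M_n$ in $F^{n-1}/F^n$ are $\mathfrak l_n$ and $O\mathfrak l_n$. Hence (1.2) gives, for odd $i$,
$$\{O\mathfrak l_i,\mathfrak l_j\}\subset\mathfrak l_{i+j},\qquad\mathfrak l_i\mathfrak l_j\subset O\mathfrak l_{i+j-1}.\tag{2.1}$$

Give $\mathfrak l_n$ the *weight* $\lfloor(n-1)/2\rfloor$. Let $I^j\subset P$ be the sum of the products $\mathfrak l_{n_1}\cdots\mathfrak l_{n_l}$ of total weight at least $j$, and put $I^j_m=I^j\cap P_m$. Then $I^0=P$. A product of weight $j$ in $P_m$ has exactly $m-2j$ factors of even length.

Lift such a product to $L_{n_1}\cdots L_{n_l}$. By (1.2), the lift lies in $M_{2j+1}$, and it lies in $M_{2j+2}$ if $m>2j$. Therefore
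$$I^k_m\subset\operatorname{gr}_mM_n\qquad\text{for }k=\lfloor(n-1)/2\rfloor,\ m\ge n-1.\tag{2.2}$$

### 2.2. Equations satisfied by $M_n$

Extend $d$ to an odd derivation of $\mathcal A$ with $d^2=0$. It preserves $F$. The Fedosov product
$$a*b=ab+\tfrac12\,da\,db$$
on $\mathcal A^{\rm even}$ is associative. Induction on word length shows that $\Phi$ is the homomorphism $A\to(\mathcal A^{\rm even},*)$ fixing $V$. We have
$$[a,b]_*=[a,b]+\tfrac12(da\,db-db\,da),\qquad d[a,b]_*=[da,b]+[a,db].$$
Since $[F^i,F^j]\subset F^{i+j+1}$, induction on $n$ gives
$$\Phi(L_n)\subset F^{\lfloor(n-1)/2\rfloor}\mathcal A,\qquad d\Phi(L_n)\subset F^{\lfloor n/2\rfloor}\mathcal A.\tag{2.3}$$
The first inclusion extends to $M_n$, because $F^k\mathcal A^{\rm even}$ is a $*$-ideal.

Now filter $\mathcal A^{\rm even}$ by the spaces $\bigoplus_iF^{m-i}\mathcal A^{2i}$, where $2i$ is the degree in $dV$. This filtration is multiplicative, and $*$-commutators raise it by one. So $\Phi$ is filtered. It induces a ring homomorphism $\iota:P\to\mathcal P$ that fixes $O$ and satisfies
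$$\iota\{f,g\}=\{\iota f,\iota g\}+d\iota f\,d\iota g.\tag{2.4}$$
Let $\iota_j$ be its component in $\mathcal P_j$. If $f\in F^mA$ has symbol $\bar f\in P_m$, then $\iota_j\bar f$ is the class of $\Phi_{m-j}(f)$ in $F^j\mathcal A/F^{j+1}\mathcal A$. By (2.3),
$$\iota\mathfrak l_n\subset\mathcal P_{\ge\lfloor(n-1)/2\rfloor},\qquad d\iota\mathfrak l_n\subset\mathcal P_{\ge\lfloor n/2\rfloor},\qquad\iota I^j\subset\mathcal P_{\ge j}.\tag{2.5}$$

**Proposition 2.1.** *Let $s=2m-4j\ge4$, and let $\operatorname{char}\Bbbk$ be $0$ or greater than $j+1$. Then $\iota_j:I^j_m/I^{j+1}_m\to\mathcal P_j$ is injective, and its image has character $\eta_j^s$.*

This is proved in §§3–5. Apply it successively for $j=0,\dots,k-1$. For $m\ge2k$ and characteristic $0$ or greater than $k$, we obtain
$$I^k_m=\{f\in P_m:\iota_jf=0\text{ for all }j<k\},\qquad\operatorname{ch}I^k_m=\kappa_{k,m}.\tag{2.6}$$

### 2.3. Deduction of A, C and D

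*Proof of Theorem A.* Let $M'=F^{n-1}A\cap\Phi^{-1}(F^k\mathcal A)$. By (2.3), $M_n\subset M'$. For $m\ge n-1$, (2.6) and (2.2) give
$$\operatorname{gr}_mM'\subset I^k_m\subset\operatorname{gr}_mM_n.$$
The filtration is finite in each degree. Hence $M'=M_n$ and $\operatorname{gr}M_n=\bigoplus_{m\ge n-1}I^k_m$. The character formulas follow from (2.6). ∎

*Proof of Theorem C.* We have $a*b+b*a=ab+ba+\frac12[da,db]$, where the last bracket is a supercommutator. So $\bigoplus_iF^i\mathcal A^{2i}$ is closed under the symmetrized $*$-product. This proves that the conditions are necessary.

Conversely, let $f\ne0$ be homogeneous and satisfy the conditions, and let $\bar f\in P_m$ be its nonzero symbol. Reversal acts on $P_m$ by $(-1)^m$, so $m=2k$. For $j<k$ we have $\Phi_{2k-j}(f)\in F^{2k-j}\subset F^{j+1}$, so $\iota_j\bar f=0$. By (2.6), $\bar f\in I^k_{2k}$.

The space $I^k_{2k}$ is spanned by products of brackets of odd length in elements of $O$. Each such product lifts to $J\cap F^{2k}$, because
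$$[[a,b],c]=4\big(a\cdot(b\cdot c)-b\cdot(a\cdot c)\big).$$
Subtracting a lift of $\bar f$ and repeating, we find $f\in J$.

This argument also shows that $\operatorname{gr}J=\bigoplus_kI^k_{2k}$, and $I^k_{2k}\cong N_{2k+1}$ by the previous proof. Finally, $\sum_k\chi_{2k}$ is the character of the elements fixed by reversal. Counting words and palindromes gives the first term of the formula. ∎

*Proof of Corollary D.* Each multihomogeneous component of $\mathbb Z\langle X\rangle/T^{(n)}$ is a finitely generated abelian group. By Theorem A, it has the same dimension after tensoring with $\mathbb Q$ or with $\mathbb F_p$. This proves (1).

For (2), the exponential generating function of the codimensions is obtained by letting $r\to\infty$ and setting $p_1=x$ and $p_l=0$ for $l>1$. Each $\chi_m$ and each $\eta_j^s$ becomes $e^x$ times a polynomial. The series in (1.1) becomes $e^{(1-z)x}g_j(x,z)$, with $g_j$ polynomial in $x$ and $z^{\pm1}$. The sum of its coefficients at even powers of $z$ is
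$$\tfrac12g_j(x,1)+\tfrac12e^{2x}g_j(x,-1),$$
and the formula of Theorem A omits only finitely many of these coefficients. The leading term of $g_j(x,-1)$ is $(2x)^{2j}/(2^jj!)$. The term $j=k-1$ dominates and gives the stated asymptotics. ∎

## 3. A quadratic presentation for part of a free Poisson algebra

Let $Q=\operatorname{Pois}(U)$. A monomial with $N$ letters and $j$ brackets has *excess* $N-2j$. Write $Q^s$ for the part of excess $s\in\mathbb Z$. Lie monomials of length at least $2$ have nonpositive excess, so
$$Q^s\subset U^sQ\qquad(s\ge0).\tag{3.1}$$

Suppose first that $U$ is even. Let $\mathfrak k\oplus\mathfrak p$ be the even and odd parts of the free Lie superalgebra on an odd copy of $U$. Regard $\mathfrak p$ as an ordinary vector space, so that the bracket is a surjection $S^2\mathfrak p\to\mathfrak k$. Let $\mathcal K$ be its kernel, and put
$$S=S(\mathfrak p),\qquad R=S/(\mathcal K).$$
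These are ordinary commutative graded algebras, with $R^1=\mathfrak p$ and $R^2=\mathfrak k$.

The space $Q^2\oplus Q^1$ is a Lie superalgebra: put $[a,b]=ab$ for $a,b\in Q^1$, and use the Poisson bracket otherwise. So the identity of $U$ extends to a homomorphism $\pi:\mathfrak k\oplus\mathfrak p\to Q^2\oplus Q^1$. It induces a graded ring homomorphism $\pi:R\to Q$.

**Theorem 3.1.** *The map $\pi:R^s\to Q^s$ is surjective for $s\ge2$ and bijective for $s\ge4$.*

In this section $d$ denotes an element, not a differential.

*Surjectivity.* In $Q$ we have
$$2bc\{a,f\}=b\{ac,f\}+c\{ab,f\}-a\{bc,f\}.\tag{3.2}$$
Let $C=\pi(R)$, which is stable under $\{C^2,-\}$. Call $f\in Q^e$, with $e\le1$, *good* if $C^{2-e}f\subset C^2$. The elements of $U$ are good, and $\{C^2,-\}$ preserves good elements. If $f$ is good and $a\in U$, then (3.2) gives
$$C^{3-e}\{a,f\}\subset C^{2-e}\{C^2,f\}\subset C^2.$$
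So all Lie monomials are good.

A monomial of $Q^s$ is a product of letters times Lie monomials of nonpositive excess. Multiply by the latter one at a time. If $s\ge2$, the excess never falls below $2$, so the product stays in $C$.

*Injectivity.* We construct the Poisson bracket from $R$, using (3.2) as a definition. This requires division by $bc$, which we arrange without changing $R^{\ge4}$.

**Step 1: a symmetry.** The Lie algebra $\mathfrak k$ acts on $S$ and $R$ by derivations. For $a,b\in\mathfrak p$, let $D_{ab}$ be the action of $[a,b]$. In $R$ we have
$$D_{ab}c+D_{bc}a+D_{ca}b=0,\qquad\zeta(a,b|c,d):=D_{ab}(cd)+D_{cd}(ab)=0.\tag{3.3}$$
Put $\Theta(ab|cd)=abD_{cd}+cdD_{ab}$. For $x\in\mathfrak p$, the Leibniz rule and the first identity in (3.3) give
$$\begin{aligned}
&a\zeta(x,b|c,d)+b\zeta(a,x|c,d)+c\zeta(a,b|x,d)+d\zeta(a,b|c,x)-x\zeta(a,b|c,d)\\
&\qquad=\big(2\Theta(ab|cd)-\Theta(ac|bd)-\Theta(ad|bc)\big)x.
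\end{aligned}$$
The left side is zero. Since $3$ is invertible, the derivation $\Theta(ab|cd)$ of $R$ is symmetric in $a,b,c,d$.

**Step 2: a ring of fractions.** Let $\bar R$ be the quotient of $R$ by the $\mathfrak k$-stable ideal
$$\bigoplus_{s\le3}\{f\in R^s:R^{4-s}f=0\}.$$
Then $\bar R^{\ge4}=R^{\ge4}$. We construct a commutative $\mathbb Z$-graded $\bar R$-algebra $E$, with a compatible action of $\mathfrak k$ by derivations, having three properties:

* **(E1)** $E^s=\bar R^s$ for $s\ge2$.
* **(E2)** If $f\in E^e$ and $S^if=0$, where $e+i\le4$, then $f=0$.
* **(E3)** Every $S$-linear map $S^{\ge2}\to E$ of degree $e\le0$ is multiplication by an element of $E^e$.

For $e\le1$, let $\tilde E^e$ be the space of $S$-linear maps $S^{\ge2-e}\to\bar R$ of degree $e$. For $e\ge2$, let $\tilde E^e=\bar R^e$. Make $\tilde E$ an $S$-module by putting $(af)(q)=f(aq)$ for $e\le0$ and $af=f(a)$ for $e=1$. It contains $\bar R$, and it satisfies (E2) by construction.

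Let $f\in\tilde E^e$ with $e\le0$. We claim that if $q\in S^i$ vanishes in $\bar R$ and $i\ge2-e$, then $qf=0$. By (E2) we may assume $i+e\ge4$. Then $i\ge4$, so $q$ vanishes in $R$. Write $q=\sum k_lq_l$ with $k_l\in\mathcal K$. Each $q_lf$ has degree at least $2$, so it lies in $\bar R$ and is killed by $k_l$. This proves the claim.

Thus $f$ defines an $S$-linear map $\hat f:\bar R^{\ge2-e}\to\bar R$. It extends to an $S$-linear endomorphism of $\tilde E$ by the rule $(\hat fg)(q)=\hat f(qg)$, and $\hat f(1)=f$.

These endomorphisms commute. Indeed, let $f,f'$ have degrees $e,e'\le0$, and let $q\in S^{2-e}$ and $q'\in S^{2-e'}$. Then
$$\hat f\hat f'(qq')=(qf)(q'f')=\hat f'\hat f(qq').$$
So the commutator vanishes on $\tilde E^{4-e-e'}$. It vanishes in higher degrees by linearity, and in lower degrees by (E2).

Let $\mathcal C$ be the commutative algebra of operators generated by $S$ and all the $\hat f$. Put $E=\mathcal C\cdot1\subset\tilde E$. As a cyclic $\mathcal C$-module, $E$ is a commutative ring, and $E^e=\tilde E^e$ for $e\ne1$. Properties (E1) and (E2) are clear. For (E3), restrict the given map to $S^{\ge2-e}$ and use (E2). The natural action of $D\in\mathfrak k$ on $\tilde E$ satisfies $D1=0$ and $[D,\hat f]=\widehat{Df}$, so it is a derivation of $E$.

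**Step 3: the operators $\nabla_a$.** The symmetry of Step 1 holds on $E$. To see this, let $\Delta$ be the difference of two of the derivations $\Theta$. For $f\in E^e$ with $e\le1$ and $q\in S^{2-e}$, we have $q\Delta f=\Delta(qf)=0$. This equation has degree $4$, so $\Delta f=0$ by (E2).

Put
$$\Psi_a(b,c)=\tfrac12(bD_{ac}+cD_{ab}-aD_{bc}).$$
Symmetry of $\Theta$ gives $d\Psi_a(b,c)=c\Psi_a(b,d)$. Thus $bc\mapsto\Psi_a(b,c)f$ extends to an $S$-linear map on $S^{\ge2}$. For $f\in E^e$ with $e\le1$, (E3) provides $\nabla_af\in E^{e-1}$ such that
$$bc\,\nabla_af=\Psi_a(b,c)f\qquad(b,c\in\mathfrak p).\tag{3.4}$$
The ring $E$ is generated by $E^{\le1}$, and each $\Psi_a(b,c)$ is a derivation. So the Leibniz rule produces a solution of (3.4) for every $f$. For $f\in E^{\le2}$ the solution is unique, by (E2). Hence $\nabla_a$ is an operator on $E^{\le2}$, and it obeys the Leibniz rule whenever the factors and their product lie in $E^{\le2}$.

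We claim that
$$D_{ab}=a\nabla_b+b\nabla_a,\qquad[D,\nabla_b]=\nabla_{Db}\quad(D\in\mathfrak k),\qquad\nabla_ab=-\nabla_ba.\tag{3.5}$$
The first identity follows from (E2) and
$$a\Psi_b(c,d)+b\Psi_a(c,d)=\tfrac12\big(\Theta(ac|bd)+\Theta(ad|bc)\big)-abD_{cd}=cdD_{ab}.$$
The second follows by applying $D$ to (3.4).

For the third, put $\beta(a,b)=\nabla_ab+\nabla_ba\in E^0$. By (3.3), $a\beta(b,c)+b\beta(c,a)+c\beta(a,b)=0$. Given $a_1,\dots,a_5\in\mathfrak p$, put $X_{ij}=\beta(a_i,a_j)\prod_{l\ne i,j}a_l$. All the sums $T_{ijl}=X_{ij}+X_{jl}+X_{li}$ vanish. Therefore
$$6X_{12}=2\sum_{l\ge3}T_{12l}-\sum_{i\le2<j<l}T_{ijl}+2T_{345}=0,$$
and (E2) gives $\beta=0$.

**Step 4: the Lie relations.** For a word $w=a_1\dots a_l$ in elements of $\mathfrak p$, put
$$f_w=\nabla_{a_1}\cdots\nabla_{a_{l-1}}a_l,\qquad\nabla_w=[\nabla_{a_1},[\dots,\nabla_{a_l}]].$$
We first show by induction that $\nabla_wb=-\nabla_bf_w$ for all $b\in\mathfrak p$. The case $l=1$ is in (3.5). Assume the statement for $w$, and write $f=f_w$. The statement for $aw$ is the vanishing of
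$$\psi(a)=\nabla_w\nabla_ab+\nabla_a\nabla_bf-\nabla_b\nabla_af.$$
Put $D=D_{ac}$. By (3.5), the Leibniz rule and the induction hypothesis, the three terms of $\psi$ contribute to $c\psi(a)+a\psi(c)$, respectively,
$$\begin{gathered}
-\nabla_{Db}f+(\nabla_cf)(\nabla_ab)+(\nabla_af)(\nabla_cb),\\
D\nabla_bf,\\
-\nabla_bDf+(\nabla_cf)(\nabla_ba)+(\nabla_af)(\nabla_bc).
\end{gathered}$$
Their sum is zero by (3.5). So $cd\psi(a)$ is antisymmetric in $a,c$ and symmetric in $c,d$. Such a trilinear expression vanishes, and (E2) gives $\psi=0$.

Next, $\nabla_wf_v=-\nabla_vf_w$ for all words $v,w$. This follows by induction on the length of $v$:
$$\nabla_wf_{av}=\nabla_a\nabla_wf_v-\nabla_{aw}f_v=-\nabla_a\nabla_vf_w+\nabla_v\nabla_af_w=-\nabla_{av}f_w.$$
Hence $[f_w,f_v]=\nabla_wf_v$ is a well-defined antisymmetric bilinear operation on the span of the $f_w$. Each $\nabla_a$ is a derivation of this operation, because $[\nabla_a,\nabla_w]=\nabla_{aw}$. So each $\nabla_w$ is a derivation too, which is the Jacobi identity.

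**Step 5: a left inverse.** By Step 4, the map $U\to E$ extends to a Lie homomorphism on $\mathfrak L(U)$, and then to a graded ring homomorphism $\phi:Q\to E$. It satisfies $\phi\{u,q\}=\nabla_u\phi(q)$ for $u\in U$ and $q\in Q^{\le2}$.

Suppose that $a\in\mathfrak p$ and $\phi\pi(a)=a$. For $u,v\in U$, (3.5) gives
$$\phi\pi(D_{av}u)=\phi\{\pi(a)v,u\}=-\nabla_u(av)=a\nabla_vu+v\nabla_au=D_{av}u.$$
Left-normed brackets span $\mathfrak p$. So, by induction, $\phi\pi$ is the natural map $R\to E$. This map is injective in degrees at least $4$. ∎

**The odd version.** Theorem 3.1 describes the image and kernel of $S^s\mathfrak p\to Q^s$ in each multilinear component. The functor $-\otimes_{S_\nu}U^{\otimes\nu}$ is right exact, so the description remains valid when $U$ is purely odd. In that case it reads as follows.

**Corollary 3.2.** *Let $Y$ be an odd copy of an even space $Y_0$. Split the ordinary free Lie algebra as $\mathfrak L(Y_0)=\mathfrak k\oplus\mathfrak p$ by even and odd length, and put $Q=\operatorname{Pois}(Y)$. The identification $Y_0\to Y$ extends to a map $\pi$ with*
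$$\pi[a,b]=\pi(a)\pi(b),\qquad\pi[g,a]=\{\pi g,\pi a\}\qquad(a,b\in\mathfrak p,\ g\in\mathfrak k).$$
*The induced map $\Lambda^s\mathfrak p\to Q^s$ is onto for $s\ge2$. For $s\ge4$ its kernel is $\ker(\Lambda^2\mathfrak p\to\mathfrak k)\wedge\Lambda^{s-2}\mathfrak p$.*

## 4. A lemma on exterior algebras

Let $\Lambda=\Lambda(dV)$. The standard linear resolution of $\Bbbk$ over $\Lambda$ has terms $\Lambda\otimes D^iV$, where $D^i$ denotes divided powers. Here $D^i=S^i$ for $i\le3$, and for all $i$ in characteristic $0$.

Write $\delta x$, for $x\in V$, for the generators of $\Lambda\otimes V$. Consider the two-term complex
$$G=[\Lambda\otimes V\to\Lambda\xi],\qquad\delta x\mapsto dx\,\xi,$$
in cohomological degrees $0$ and $1$. The generators $\delta x$ and $\xi$ are even, and the differential is odd. Let $Z=H^0(G)$. The resolution shows that $Z$ has generators $z_{xy}=dx\,\delta y+dy\,\delta x$, indexed by $S^2V$, and defining relations
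$$dx\,z_{yv}+dy\,z_{vx}+dv\,z_{xy}=0.\tag{4.1}$$
Give $dx$, $\delta x$ and $\xi$ the *levels* $1$, $-1$ and $-2$. Then $Z$ is generated in level $0$. Tensor powers below are over $\Lambda$.

**Lemma 4.1.** *Let $X_b$ be the part of $H^0(G^{\otimes b})$ in levels at least $0$.*

1. *In levels at least $0$, $G^{\otimes b}$ has no higher cohomology.*
2. *The map $Z^{\otimes b}\to X_b$ is onto, and it is bijective in levels at least $1$.*
3. *$\operatorname{Tor}_i^\Lambda(X_b,\Bbbk)$ is concentrated in level $i$.*

*Proof.* This is a standard regularity argument, by induction on $b$. The case $b=0$ is clear. Let $X=X_b$, and write $X^t$ for its part of level $t$. The complex
$$\cdots\to X^{t-1}\otimes D^3V\to X^t\otimes D^2V\to X^{t+1}\otimes V\to X^{t+2}\to0\tag{4.2}$$
computes $\operatorname{Tor}(X,\Bbbk)$. By (3), it is exact except at the terms involving $X^0$.

By (1), the level $t\ge0$ part of $G^{\otimes(b+1)}$ is quasi-isomorphic to $[X^{t+1}\otimes V\to X^{t+2}]$. This map is onto for $t\ge-1$, which proves (1) for $b+1$.

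The level $t$ part of $X\otimes_\Lambda Z$ is the cokernel of $X^{t-1}\otimes D^3V\to X^t\otimes D^2V$. By (4.2), $X\otimes_\Lambda Z\to X_{b+1}$ is onto, and it is bijective in levels at least $1$. The kernel of $Z^{\otimes b}\to X$ lies in level $0$, so it is killed by $dV$. Its tensor product with $Z$ therefore also lies in level $0$. This proves (2).

Write $\operatorname{reg}X\le c$ if $\operatorname{Tor}_i(X,\Bbbk)$ vanishes above level $i+c$ for all $i$. The sequence $0\to X^{\ge1}\to X\to X^0\to0$ gives $\operatorname{reg}X^{\ge1}\le1$. Define $X'$ by the exact sequence
$$0\to X'\to X\otimes\delta V\to X^{\ge1}\xi\to0.$$
The last two modules have regularity at most $-1$, so $\operatorname{reg}X'\le0$. The quotient $X'/X_{b+1}$ is concentrated in level $-1$. Hence $\operatorname{reg}X_{b+1}\le0$. Since $X_{b+1}$ lives in levels at least $0$, this is (3). ∎

## 5. Proof of Proposition 2.1

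Let $O_+\subset O$ be the ideal generated by $V$, and let $Y=\{\langle f\rangle:f\in O_+\}$ be an odd copy of it. We use Corollary 3.2 for $\mathfrak L(O_+)=\mathfrak k\oplus\mathfrak p$ and $Q=\operatorname{Pois}(Y)$.

Write $a\mapsto\bar a$ for the Lie homomorphism $\mathfrak L(O_+)\to P$ extending $O_+\subset P$. Give $\mathfrak L_n(O_+)$ the weight $\lfloor(n-1)/2\rfloor$. Then $\pi$ sends weight to number of brackets.

Let $\epsilon:O\otimes Q\to\mathcal P$ be the $O$-linear extension of the Poisson homomorphism $\langle f\rangle\mapsto df$. Put
$$H^s_j=\epsilon(O\otimes Q^s_j).$$

**Step 1: a surjection.** For $s=2m-4j\ge2$, define
$$\alpha:O\otimes(\Lambda^s\mathfrak p)_j\to I^j_m/I^{j+1}_m,\qquad f\otimes a_1\wedge\dots\wedge a_s\mapsto f\{\bar a_1,\bar a_2\}\cdots\{\bar a_{s-1},\bar a_s\}.$$
To check that this expression is alternating, use
$$\{a,b\}\{c,e\}+\{a,c\}\{b,e\}=\{a,\{bc,e\}\}-b\{a,\{c,e\}\}-c\{a,\{b,e\}\}.$$
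If $a,b,c,e$ are brackets of odd length and total weight $w$, the right side lies in $I^{w+1}$ by (2.1). The map $\alpha$ is onto, because (2.1) absorbs all factors of odd length into one factor of even length and a coefficient in $O$.

We claim that $\iota_j\alpha=\epsilon(1\otimes\pi)$. It suffices to show that, for $\ell\in\mathfrak L_n(O_+)$ of weight $w$,
$$\epsilon\pi(\ell)\equiv\begin{cases}\iota\bar\ell&n\text{ even},\\ d\iota\bar\ell&n\text{ odd},\end{cases}\pmod{\mathcal P_{>w}}.$$
This follows by induction on $n$ from (2.5) and the formulas, for $f\in O_+$,
$$\iota\{\bar\ell,f\}=\{\iota\bar\ell,f\}+d\iota\bar\ell\,df,\qquad d\iota\{\bar\ell,f\}=\{d\iota\bar\ell,f\}+\{\iota\bar\ell,df\}.$$
Use the first formula when $\ell$ has odd length and the second when it has even length. In each case the first summand has too many brackets to contribute. Since $\pi$ is onto, we obtain
$$\iota_j(I^j_m)=H^s_j\qquad(s=2m-4j\ge2).\tag{5.1}$$

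Now let $s\ge4$. The map $\alpha$ kills $\ker(\Lambda^2\mathfrak p\to\mathfrak k)\wedge\Lambda^{s-2}\mathfrak p$. By Corollary 3.2, it descends to a surjection
$$\alpha:O\otimes Q^s_j\to I^j_m/I^{j+1}_m,\qquad\iota_j\alpha=\epsilon.$$

**Step 2: relations.** Consider two families of elements, with $f,g,h\in O_+$:

* **(a)** the ordinary ideal of $O\otimes Q$ generated by all $\langle fg\rangle-f\langle g\rangle-g\langle f\rangle$;
* **(b)** the $O$-span of the Poisson ideal of $Q$ generated by all
$$\rho=\langle fg\rangle\langle h\rangle+\langle gh\rangle\langle f\rangle+\langle hf\rangle\langle g\rangle.$$

The map $\epsilon$ kills both families. We show that $\alpha$ kills their parts of excess $s$. For (a), this follows from $Q^{s-1}=\pi(\Lambda^{s-1}\mathfrak p)$ and the Leibniz rule in $P$.

For (b), let $\mathfrak n=\ker(\mathfrak k\to P)$ and $\mathfrak a=Q\,\pi(\mathfrak n)$. Then $\rho\in\pi(\mathfrak n)$. Since $Q^{s-2}=\pi(\Lambda^{s-2}\mathfrak p)$, the map $\alpha$ kills $O\otimes\mathfrak a^s$. Moreover $\mathfrak a$ is stable under $\{Y^2,-\}$, because $\mathfrak n$ is an ideal of $\mathfrak k$ and $Y^2\subset\pi(\mathfrak k)$.

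Suppose that $Y^{i+1}q\subset\mathfrak a$. The signed form of (3.2) gives
$$Y^{i+2}\{Y,q\}\subset Y^{i+1}\{Y^2,q\}\subset\{Y^2,Y^{i+1}q\}+\{Y^2,Y^{i+1}\}q\subset\mathfrak a,$$
where we used $\{Y^2,Y^{i+1}\}\subset Y^{i+1}Q$. By induction, $Y^{i+1}(\operatorname{ad}Y)^i\rho\subset\mathfrak a$ for all $i$.

The excess $s$ part of the Poisson ideal is spanned by the spaces $Q^{s-2+i}(\operatorname{ad}Y)^i\rho$. By (3.1), $Q^{s-2+i}\subset Y^{i+1}Q$. So this part lies in $\mathfrak a$, as required.

Let $\bar Q$ be the quotient of $O\otimes Q$ by (a) and (b). It remains to prove the following statement, which we do for every $s\ge1$:
$$\epsilon:\bar Q^s_j\to H^s_j\text{ is bijective, and }\operatorname{ch}H^s_j=(-1)^s\eta^s_j.\tag{5.2}$$

**Step 3: leading terms.** Let $\Omega=O\otimes\Lambda$ be the algebra of differential forms. For an $\Omega$-supermodule $W$, put
$$\Gamma_{j,\nu}(W)=\Gamma_j(\nu)\otimes_{S_\nu}W^{\otimes_\Omega\nu}.$$
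Here $\nu\le2j$ counts the letters inside brackets.

The $S_\nu$-module $\Gamma_j(\nu)$ is a direct sum of modules induced from groups $\prod_{i\ge2}S_i\wr S_{m_i}$ with $\sum(i-1)m_i=j$. The orders of these groups are invertible, by our assumption on the characteristic. So $\Gamma_j(\nu)$ is projective, and $\Gamma_j(\nu)\otimes_{S_\nu}-$ is exact.

Relations (a) turn each letter $\langle f\rangle$ outside the brackets into $df\in\Omega$. Thus
$$(O\otimes Q)/(\mathrm a)=\bigoplus_{j,\nu}\Gamma_{j,\nu}(\Omega\otimes Y),\qquad\mathcal P=\bigoplus_{j,\nu}\Gamma_{j,\nu}(\mathcal E),\qquad\mathcal E=\Omega\otimes(V\oplus dV).$$
For fixed $j$, filter these spaces decreasingly by $\nu$, and give $\bar Q$ the quotient filtration.

For a superspace $U$, let $\delta:S(U)\to S(U)\otimes U$ be the universal even derivation. If $w\in\Gamma_j(\nu)$ and $q_i\in S(U)$, then in $\operatorname{Pois}(U)$
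$$w(q_1,\dots,q_\nu)=w\otimes\delta q_1\otimes\dots\otimes\delta q_\nu+\text{terms with larger }\nu.$$
Indeed, modulo the square of the ideal generated by brackets, a Lie monomial is a derivation in each argument.

This formula has two consequences. First, $\operatorname{gr}\epsilon$ is induced by the $\Omega$-linear map
$$\tau:\Omega\otimes Y\to\mathcal E,\qquad\langle f\rangle\mapsto\delta(df).$$
Second, taking $q_1=\rho$ and the other $q_i$ in $Y$ shows that $\operatorname{gr}_\nu\bar Q_j$ is a quotient of $\Gamma_{j,\nu}(W')$, where
$$W'=(\Omega\otimes Y)\Big/\sum_\rho\Omega\,\delta\rho.$$

Extend the level grading by giving $O$, $Y$ and $\delta(dV)$ level $0$. Then $\tau$ preserves levels. The excess $s$ part of $\operatorname{gr}_\nu\bar Q_j$ has level
$$t=s+2j-\nu\ge s.\tag{5.3}$$

**Step 4: the module $W'$.** In $\Omega\otimes Y$, put $\sigma(f,g)=\langle fg\rangle-f\langle g\rangle-g\langle f\rangle$. Since $\delta(\langle f\rangle\langle g\rangle)=df\,\langle g\rangle-dg\,\langle f\rangle$, the relation $\delta\rho=0$ reads
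$$df\,\sigma(g,h)+dg\,\sigma(h,f)+dh\,\sigma(f,g)=0.\tag{5.4}$$
Put $\theta(g,h,h')=\sigma(g,hh')-h\sigma(g,h')-h'\sigma(g,h)$. Expanding shows that $\theta$ is symmetric in its three arguments. The last term of (5.4) is a derivation in $h$, so in $W'$
$$df\,\theta(g,h,h')+dg\,\theta(f,h,h')=0.$$
Thus $df\,\theta(g,h,h')$ is antisymmetric in $f,g$ and symmetric in $g,h$. Hence it is zero.

The elements $\theta$ therefore generate a submodule that lies in level $0$ and is killed by $dV$. Let $W$ be the quotient of $W'$ by this submodule. As $W'$ is generated in level $0$, the map $W'^{\otimes\nu}\to W^{\otimes\nu}$ is bijective in levels at least $1$.

We have $\tau\sigma(f,g)=df\,\delta g+dg\,\delta f$, so $\tau$ descends to $W$. In $W$, $\sigma$ is a derivation in each argument. Hence $W$ is generated by the elements $\langle x\rangle$ and $\sigma(x,y)$ with $x,y\in V$. Their images under $\tau$ are $\delta(dx)$ and $z_{xy}$. By (5.4), the $\sigma(x,y)$ already satisfy the defining relations (4.1) of $Z$. Therefore
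$$\tau:W\xrightarrow{\ \sim\ }O\otimes\big((\Lambda\otimes dV)\oplus Z\big)\subset\mathcal E.\tag{5.5}$$

**Step 5: conclusion.** By (5.5) and Lemma 4.1, in levels at least $1$ the complex
$$[\mathcal E\to\Omega\xi]^{\otimes\nu},\qquad\delta x\mapsto dx\,\xi,\quad\delta(dx)\mapsto0,$$
is an $S_\nu$-equivariant right resolution of $W^{\otimes\nu}$, and so of $W'^{\otimes\nu}$. Apply the exact functor $\Gamma_j(\nu)\otimes_{S_\nu}-$. By (5.3), the composite
$$\Gamma_{j,\nu}(W')\twoheadrightarrow\operatorname{gr}_\nu\bar Q_j\to\Gamma_{j,\nu}(\mathcal E)$$
is injective in excess $s\ge1$. Hence $\epsilon$ is injective on $\bar Q^s_j$, and $\operatorname{gr}_\nu H^s_j$ is the level $t$ part of $\Gamma_{j,\nu}(W)$.

Summing over $\nu$, the resolving complexes have total space
$$\Omega\otimes\Gamma_j(V\oplus dV\oplus\Bbbk\xi).$$
Give $V$, $dV$ and $\xi$ the $z$-degrees $0$, $1$ and $-1$. The part resolving $\operatorname{gr}H^s_j$ has $z$-degree $t+\nu=s+2j$. The supercharacter of the total space is exactly the series in (1.1). A monomial of $z$-degree $s+2j$ containing $i$ letters $\xi$ has cohomological degree $i$ and parity $s+i$. Taking Euler characteristics gives $\eta^s_j=(-1)^s\operatorname{ch}H^s_j$. This proves (5.2) and Proposition 2.1. ∎

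We need one more consequence for Theorem B.

**Lemma 5.1.** *In characteristic $0$, the complex $(H_j^\bullet,d)$ is exact at $H^s_j$ for $s\ge2$.*

*Proof.* The elements of $\epsilon(Q)$ are closed. So $d$ is induced by the de Rham differential on the coefficients $\Omega$, and it preserves the filtration by $\nu$. By Step 5, it suffices to prove that $W^{\otimes\nu}$ is exact in levels at least $2$.

The differential on $W\subset\mathcal E$ is determined by $d(\delta x)=\delta(dx)$. In (5.5), the summand $\Omega\otimes dV$ is a subcomplex with quotient $O\otimes Z$. This gives a finite filtration of $W^{\otimes\nu}$. Its quotients are sums of complexes $O\otimes Z^{\otimes b}$ with differential $\sum_i\partial/\partial x_i\otimes dx_i$. In levels at least $1$ these agree with the complexes (4.2) for $X_b$, so they are exact in levels at least $2$. ∎

## 6. Proof of Theorem B

The characteristic is now $0$, so it suffices to argue with multilinear elements in arbitrarily many variables. Let $\mathcal B$ be either $A$, with its Jordan product and commutator, or $P$, with its product and Poisson bracket. Write the two operations as $a\cdot b$ and $[a,b]$.

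Define $L_n(P)$ and $M_n(P)$ as for $A$. Substitution in (2.1) shows that (1.2) holds in $P$. The proof of (2.2) then gives $I^k_m\subset M_n(P)$ for $k=\lfloor(n-1)/2\rfloor$ and $m\ge n-1$. Clearly $M_n(P)\subset\operatorname{gr}M_n(A)$. So the proof of Theorem A shows that
$$M_n(P)=\operatorname{gr}M_n(A)=\bigoplus_{m\ge n-1}I^k_m.\tag{6.1}$$

**Cyclic derivatives.** Let $\mathfrak m$ be an ideal for both operations. The identity $[g,a\cdot b]=[g\cdot a,b]+[g\cdot b,a]$ and the Jacobi identity give $[\mathfrak m,\mathcal B]=[\mathfrak m,V]$. For $g\in\mathfrak m$ we also have
$$(a\cdot b)\cdot g\equiv a\cdot(b\cdot g),\qquad[a,b]\cdot g\equiv a\cdot[b,g]\pmod{[\mathfrak m,\mathcal B]}.\tag{6.2}$$
Here the first difference is $\frac14[b,[a,g]]$ in $A$ and $0$ in $P$.

Take $\mathfrak m=\mathcal B$. By (6.2), each multilinear $f$ in $x_1,\dots,x_N$ is congruent modulo $L_2$ to an element $x_i\cdot\partial_if$. The multilinear part of $\mathcal B/L_2$ has dimension $(N-1)!$. For $A$ this is the number of cyclic words. For $P$ it follows because symmetrization identifies $P$ with $A$ as a module over $\mathfrak L(V)$. Hence $\partial_if$ is unique.

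For a new variable $y$, the derivation $[-,y]$ gives
$$0\equiv[f,y]\equiv\sum_i[x_i,y]\cdot\partial_if\equiv y\cdot\sum_i[\partial_if,x_i]\pmod{L_2}.$$
By uniqueness, $\sum_i[\partial_if,x_i]=0$. Put $\partial f=\sum_i\partial_if\otimes x_i$. Counting dimensions gives the classical exact sequence of cyclic derivatives
$$0\to\mathcal B/(\Bbbk+L_2)\xrightarrow{\ \partial\ }\mathcal B\otimes V\xrightarrow{[\ ,\ ]}L_2\to0.\tag{6.3}$$

**Lemma 6.1.** *Let $n\ge3$ be odd, let $f\in M_n(\mathcal B)$ be multilinear, and let $x$ be one of its variables. Then $f\equiv x\cdot g\pmod{L_n}$ for some $g\in M_n$.*

*Proof.* We may assume $f=a_0\cdot[a_1,\dots,a_n]$. If $x$ occurs in $a_0$, apply (6.2) repeatedly with $\mathfrak m=M_n$, using $[M_n,\mathcal B]=L_{n+1}$.

Otherwise, the Jacobi identity lets us assume that $x$ occurs in $a_1$. Let $b_i\in L_{n_i}$, where $n_1,\dots,n_4$ are odd and have sum $n+1$. Consider
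$$\mathcal R(b_1,b_2,b_3,b_4)=[[b_1,b_2],b_3]\cdot b_4\pmod{L_n}.$$
This is antisymmetric in $b_1,b_2$, and its cyclic sum over $b_1,b_2,b_3$ is zero. It is antisymmetric in $b_3,b_4$, since $[[b_1,b_2],b_3\cdot b_4]\in L_n$ by (1.2). These are the symmetries of a curvature tensor, so $\mathcal R(b_1,b_2,b_3,b_4)=\mathcal R(b_4,b_3,b_2,b_1)$. Applying this $(n-1)/2$ times gives
$$f\equiv a_1\cdot[a_0,a_n,\dots,a_2],$$
which is the first case. ∎

Let $n\ge3$ be odd. The element $g$ in the lemma is the cyclic derivative of $f$, so it vanishes if $f\in L_2$. Hence
$$L_2\cap M_n=L_n.\tag{6.4}$$
The lemma also gives $\partial M_n\subset M_n\otimes V$. Conversely, if $\partial f\in M_n\otimes V$, then $f\in M_n+L_2$. So (6.3) restricts to an exact sequence
$$0\to M_n/L_n\to M_n\otimes V\to L_{n+1}\to0.\tag{6.5}$$

Moreover, $\partial_1$ identifies the multilinear part of $M_n/L_n$ in degree $N$ with that of $M_n$ in degree $N-1$. Together with (6.3) and (6.5), this determines the multilinear dimensions of every $L_i$ from those of the $M_i$. By (6.1), these dimensions are the same for $A$ and $P$. Since $L_i(P)\subset\operatorname{gr}L_i(A)$, equality holds for all $i$.

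It remains to show that the characters $\operatorname{ch}L_n(P)_m$ satisfy the three formulas for $\lambda_{n,m}$. The first follows from (6.3). The third follows from (6.5), (6.1) and (2.6).

For the second, let $m\ge2k+2$ and $s=2m-4k\ge4$. By (6.4), (6.1) and Proposition 2.1, the map $\iota_k$ embeds $L_{2k+2}(P)_m/L_{2k+3}(P)_m$ in $H^s_k$. We have $L_{2k+2}(P)_m=\{I^k_{m-1},V\}$. By (2.4), (5.1) and (3.1), its image is
$$(dH^{s-2}_k)\,dV=d(H^{s-2}_k\,dV)=dH^{s-1}_k.$$
Since $s$ is even, Lemma 5.1 and (5.2) show that this space has character $\sum_{s'\ge s}\eta_k^{s'}$. This is the second formula. ∎

## 7. Comparison with known cases

The following checks are not used in the proofs. We write $(\lambda)$ for $s_\lambda/\prod_i(1-t_i)$, where $s_\lambda$ is the Schur function.

* Theorem A gives $\operatorname{ch}N_3=(2,1)+(2,2)$, as in [EKM]. Theorem B gives $\operatorname{ch}B_3=\sum_{i\ge1}(2,1^{2i-1})$, as in [AJ].
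* For $r\le3$, all the correction terms $\eta$ vanish. Theorem C becomes Cohn's theorem. Theorems A and B give $\operatorname{ch}B_{n+1}=\operatorname{ch}B_n+(p_1-1)\operatorname{ch}N_n$ for $n\ge2$. This agrees with the computer calculations in [AJ] for $r=2$, $n\le7$ and for $r=3$, $n\le5$.
* Theorem C gives the multilinear dimensions $1,1,3,11,55,330,2345,19047$ for $J$ in degrees $1$ to $8$. For the free Jordan algebra they are $1,1,3,11,55,330,2345,19089$ [DH]. The difference $42$ is the dimension of the irreducible $S_8$-module of shape $(3,3,2)$, which is the multidegree of Glennie's special identity.

## References

[AE] N. Abughazalah, P. Etingof, *On properties of the lower central series of associative algebras*, arXiv:1508.00943.

[AJ] N. Arbesfeld, D. Jordan, *New results on the lower central series quotients of a free associative algebra*, J. Algebra 323 (2010), 1813–1825.

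[BJ] A. Bapat, D. Jordan, *Lower central series of free algebras in symmetric tensor categories*, J. Algebra 373 (2013), 299–311.

[BEJKL] S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul, J. Li, *Lower central series of a free associative algebra over the integers and finite fields*, J. Algebra 372 (2012), 251–274.

[Co] P. M. Cohn, *On homomorphic images of special Jordan algebras*, Canad. J. Math. 6 (1954), 253–264.

[CFZ] K. Cordwell, T. Fei, K. Zhou, *On lower central series quotients of finitely generated algebras over $\mathbb Z$*, arXiv:1309.1237.

[CQ] J. Cuntz, D. Quillen, *Algebra extensions and nonsingularity*, J. Amer. Math. Soc. 8 (1995), 251–289.

[DK] G. Deryabina, A. Krasilnikov, *The torsion subgroup of the additive group of a Lie nilpotent associative ring of class 3*, arXiv:1308.4172.

[DE] G. Dobrovolska, P. Etingof, *An upper bound for the lower central series quotients of a free associative algebra*, Int. Math. Res. Not. 2008, rnn039.

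[DH] V. Dotsenko, I. R. Hentzel, *On the conjecture of Kashuba and Mathieu about free Jordan algebras*, arXiv:2507.00437.

[EKM] P. Etingof, J. Kim, X. Ma, *On universal Lie nilpotent associative algebras*, J. Algebra 321 (2009), 697–703.

[FS] B. Feigin, B. Shoikhet, *On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras*, Math. Res. Lett. 14 (2007), 781–795.

[Gr] A. V. Grishin, *Asymptotic behavior in Lie nilpotent relatively free algebras and extended Grassmann algebras*, Math. Notes 107 (2020), 933–938.

[Hr] E. Hristova, *On the $\mathrm{GL}(n)$-module structure of Lie nilpotent associative relatively free algebras*, arXiv:2209.10180.

[Ka] M. Kapranov, *Noncommutative geometry based on commutator expansions*, arXiv:math/9802041.

[Ke] G. Kerchev, *On the filtration of a free algebra by its associative lower central series*, J. Algebra 375 (2013), 322–327.

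[Kr] A. Krasilnikov, *The additive group of a Lie nilpotent associative ring*, J. Algebra 392 (2013), 10–22.

[MS] F. Mashurov, B. Sartayev, *A polynomial criterion for Jordan elements in a free associative algebra*, arXiv:2609.08314.

[P1] S. V. Pchelintsev, *Relatively free associative Lie nilpotent algebras of rank 3*, Sib. Èlektron. Mat. Izv. 16 (2019), 1937–1946.

[P2] S. V. Pchelintsev, *Construction and applications of an additive basis for the relatively free associative algebra with the Lie nilpotency identity of degree 5*, Sibirsk. Mat. Zh. 61 (2020), 175–193.

[Vo] I. B. Volichenko, *The T-ideal generated by the element $[x_1,x_2,x_3,x_4]$*, Preprint 22, Inst. Math. Acad. Sci. Belorussian SSR, 1978.
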